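\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\acn}{acn}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Near}{Near}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp bounds on crossing number]{Total Curvature, Ropelength, and Sharp Bounds on Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the largest crossing number of a knot with ropelength at most $L$ and total curvature at most $\kappa$, for all $L$ and $\kappa$. The basic inequality is
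\begin{center} average crossing number $<L^{1/2}\kappa^{5/4}$. \end{center}
Buck and Simon proved the bound $4L\kappa$, and Ernst and Por proved the bound $CL\kappa^{1/2}$. Our bound has the right order for $\kappa\le L^{2/3}$, where it meets the four-thirds power law, provided $\kappa$ stays away from its least possible value.

We also find the behavior at that least value. The bound improves by a factor of order $(1-2\pi/\kappa)^{1/2}$ for average crossing number, and by a factor of order $(1-4\pi/\kappa)^{1/4}$ for the crossing number of a nontrivial knot. Both factors are sharp. Along the way we show that every nontrivial knot has $\kappa\ge 4\pi+2/(9L^2)$.

The main lemma says that the crossings of a projection, weighted according to how transverse they are, add up to at most $\frac{3}{10}\kappa^2$.
\end{abstract}

\maketitle

\section{Introduction}

A closed space curve has total curvature at least $2\pi$ \cite{Fen}, and a knotted one has total curvature greater than $4\pi$ \cite{Fary,Mil}. How many crossings can be made with a given amount of curvature? With arbitrarily thin string there is no limit. Buck and Simon \cite{BS} showed how total curvature enters the answer when the knot is tied in rope of given length and thickness. The helices with which they began already suggest that the dependence on length is slower than linear.

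\begin{example}[The cost of a slow twist]
The helix $(\cos t,\sin t,ht)$, $0\le t\le n\pi$, makes $n$ half-turns about its axis. Its length is $n\pi\sqrt{1+h^2}$ and its total curvature is $n\pi/\sqrt{1+h^2}$. To keep the total curvature bounded, we need $h$ at least of order $n$. So $n$ crossings made in this way use rope of length at least of order $n^2$.
\end{example}

We prove that no knot does better, and we find the corresponding law for every amount of curvature. Throughout, ``smooth'' means $C^2$, and $c,C$ are positive universal constants that may change from line to line.

\begin{defn}
The \emph{thickness radius} $R(K)$ of a smooth knot $K\subset\R^3$ is the supremum of the $r$ for which the normal disks of radius $r$ are pairwise disjoint \cite{LSDR}. The \emph{ropelength} $E_L(K)$ is the length of $K$ divided by $R(K)$. We write $\kappa(K)$ for total curvature.
\end{defn}

\begin{defn}
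The \emph{average crossing number} $\acn(K)$ is the mean number of crossings of the orthogonal projections of $K$. It is at least the minimum crossing number $\crn[K]$ of the knot type.
\end{defn}

There are two upper bounds, and a third theorem showing that both are sharp.

\begin{theorem}\label{T1}
Let $K$ be a smooth knot, $L=E_L(K)$ and $\kappa=\kappa(K)$. Then
\begin{equation}\label{main}
\acn(K)<L^{1/2}\kappa^{5/4},
\end{equation}
and
\begin{equation}\label{main2}
\acn(K)\le C\,L^{1/2}\kappa^{5/4}\Big(1-\frac{2\pi}{\kappa}\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
If in addition $K$ is nontrivial, then
\begin{equation}\label{FM}
\kappa\ge 4\pi+\frac{2}{9L^2},
\end{equation}
and
\begin{equation}\label{main3}
\crn[K]\le C\,L^{1/2}\kappa^{5/4}\Big(1-\frac{4\pi}{\kappa}\Big)^{1/4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $L\ge2\pi$ and $\kappa>2\pi$ be any numbers. Among the smooth knots with $E_L(K)\le L$ and $\kappa(K)\le\kappa$, there is one with
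$$\acn(K)\ge c\min\Big\{L^{4/3},\;L^{1/2}\kappa^{5/4}\Big(1-\frac{2\pi}{\kappa}\Big)^{1/2}\Big\}-1 .$$
If $\kappa>4\pi$, there is one with
$$\crn[K]\ge c\min\Big\{L^{4/3},\;L^{1/2}\kappa^{5/4}\Big(1-\frac{4\pi}{\kappa}\Big)^{1/4}\Big\}-1 .$$
\end{theorem}

The four-thirds power law of Buck and Simon \cite{BS99} says that $\acn(K)\le L^{4/3}$. Thus the two minima in Theorem~\ref{T3} are the largest possible values of $\acn$ and $\crn$, up to a universal factor and the additive term $1$. We do not determine the best constants.

The theorem of \cite{BS} is $\acn(K)<4L\kappa$. That paper conjectured $\acn(K)\le CL\kappa^{1/2}$, and Ernst and Por \cite{EP} proved the conjecture. To our knowledge this has been the best bound in terms of $L$ and $\kappa$. Its order is attained by the densely packed examples of \cite{Buck,CKS}, so the exponent $1/2$ cannot be lowered on its own. However,
$$L\kappa^{1/2}=\big(L^{1/2}\kappa^{5/4}\big)^{2/5}\big(L^{4/3}\big)^{3/5},$$
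and our results show that this order is attained only when $\kappa$ is comparable to $L^{2/3}$. For smaller $\kappa$, inequality \eqref{main} gains the factor $(\kappa^{3/2}/L)^{1/2}$. In particular, when total curvature is bounded, ropelength must grow at least quadratically with crossing number, where \cite{BS,EP} give linear growth. For other relations among these quantities see \cite{DE}, and for recent work on the coefficient in the four-thirds law see \cite{Klotz}.

\section{Lemmas on total curvature}

We use the following standard facts.

For a closed, piecewise smooth curve $K$ and a unit vector $v$, let $\mu(v)$ be the number of local maxima of the height function $x\mapsto v\cdot x$ on $K$. Milnor \cite{Mil} showed that
\begin{equation}\label{milnor}
\kappa(K)=\frac12\int_{S^2}\mu(v)\,dv ,
\end{equation}
which for a plane curve reads $\kappa(K)=\int_{S^1}\mu$. He also showed that a polygon inscribed in $K$ has total curvature at most $\kappa(K)$. F\'ary \cite{Fary} showed that $\kappa(K)$ is the mean over $v\in S^2$ of $\kappa(K_v)$, where $K_v$ is the projection of $K$ along $v$.

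By \cite{LSDR}, $R(K)$ is the smaller of the least radius of curvature and half the least length of a \emph{doubly critical} chord, that is, a chord perpendicular to $K$ at both ends. If $R(K)=1$ and $K$ has length $L$, the curvature is at most $1$, so $2\pi\le\kappa(K)\le L$. In that case, points $x,y$ at distance $\theta$ along $K$ satisfy
\begin{equation}\label{chord}
|x-y|\ge 2\theta/\pi\quad(\theta\le\pi),\qquad |x-y|\ge2\quad(\theta\ge\pi);
\end{equation}
see \cite{LSDR} and \cite[\S3]{BS}.

Finally, let $T_x$ be the unit tangent at $x$, and put
$$D(x,y)=\det\Big(T_x,\,T_y,\,\frac{y-x}{|y-x|}\Big).$$
The Gauss map $(x,y)\mapsto (y-x)/|y-x|$ has absolute Jacobian $|D|/|x-y|^2$, which gives the formula \cite{FHW}
\begin{equation}\label{gauss}
\acn(K)=\frac1{4\pi}\int_K\int_K\frac{|D(x,y)|}{|x-y|^2}.
\end{equation}

In the first three lemmas, $K$ is a smooth knot with arclength parametrization $\gamma$ and total curvature $\kappa$.

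\subsection{Illumination}
The first lemma bounds the ``illumination'' integral of \cite{BS}. It is the kind of estimate that yields the Ernst--Por theorem, and we claim no novelty for it. The proof localizes Chakerian's integration by parts \cite{Chak}.

\begin{lemma}[Illumination and curvature]\label{illum}
If $R(K)=1$, then for every point $x$,
$$\int_{y\in K,\ |y-x|\ge2}\frac1{|y-x|^2}\le 9\sqrt\kappa .$$
\end{lemma}

\begin{proof}
Let $\ell(r)$ be the length of $K$ in the open ball of radius $r$ about $x$. Put $X=(\gamma-x)/\max\{r,|\gamma-x|\}$, so $|X|\le1$. The function $\gamma'\cdot X'$ equals $1/r$ inside the ball and is nonnegative almost everywhere. Hence
$$\frac{\ell(r)}r\le\int\gamma'\cdot X'=-\int\gamma''\cdot X\le\kappa .$$
The unit normal disks along this part of $K$ fill volume $\pi\ell(r)$ in the ball of radius $r+1$. So $\ell(r)\le\frac43(r+1)^3\le\frac92r^3$ for $r\ge2$. The integral in the statement is therefore at most
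$$\int_2^\infty\frac{2\ell(r)}{r^3}\,dr\le\int_0^\infty\min\Big\{9,\frac{2\kappa}{r^2}\Big\}\,dr=6\sqrt{2\kappa}<9\sqrt\kappa .$$
\end{proof}

\subsection{Crossing angles}
Replacing $|D|$ by $1$ in \eqref{gauss} loses a great deal, because neighboring strands of a long knot with little curvature are mostly almost parallel. The next two lemmas make this precise. They do not involve thickness.

Call $v\in S^2$ \emph{regular} if it is parallel to no tangent of $K$ and is a regular value of the Gauss map. Almost every $v$ is regular. For such $v$, the curve $K_v$ is immersed and has finitely many \emph{crossings}, all transverse. Here a crossing is an unordered pair $\{x,y\}$ of distinct points of $K$ with $y-x$ parallel to $v$. Define
$$W(v)=\sum_{\text{crossings }\{x,y\}}|D(x,y)| .$$

\begin{lemma}[Crossing angles and curvature]\label{angles}
For every regular $v$, we have $W(v)\le\frac3{10}\kappa^2$.
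\end{lemma}

\noindent{\bf Remark.} The lemma is in the spirit of interaction Morawetz estimates, and of determinant inequalities for fields with controlled divergence \cite{Serre,DP}. Inequality \eqref{subtend} below is a weighted planar form of the known bound of the angle subtended by a curve in terms of its total curvature; see \cite{EWW}.

\begin{proof}
Let $L$ be the length of $K$, and let $\zeta:\R/L\Z\to\C$ be the projection of $\gamma$ along $v$. Then $0<|\zeta'|\le1$ and $\int|\zeta''|\le\kappa$. Put
$$J(s,t)=\det(\zeta'(s),\zeta'(t)),\qquad \omega(s,t)=\arg(\zeta(t)-\zeta(s)).$$
At a crossing, $|J|=|D|$. The closed form $d\omega$ is defined on the torus $(\R/L\Z)^2$, except on the diagonal and at two points for each crossing. It is bounded near the diagonal, since $\zeta$ is a $C^2$ immersion. Near each exceptional point it is bounded by a multiple of the inverse distance, so it is integrable.

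The map $(s,t)\mapsto\zeta(t)-\zeta(s)$ has Jacobian $-J$. So the integral of $d\omega$ around a small positively oriented circle about an exceptional point is $-2\pi\sgn J$. Remove small disks about these points and a thin strip about the diagonal, and apply Stokes' theorem to $J\,d\omega$. The strip contributes nothing in the limit, as $J(s,s)=0$. We obtain
$$4\pi W(v)=\iint(J_s\omega_t-J_t\omega_s)\,ds\,dt .$$
By symmetry in $s$ and $t$,
\begin{equation}\label{stokes}
4\pi W(v)\le2\int|\zeta''(s)|\Big(\int|\zeta'(t)|\,|\omega_t(s,t)|\,dt\Big)ds .
\end{equation}

Fix a parameter $s$ that belongs to no crossing, and let $t$ run over $(s,s+L)$. Let $\beta(t)=\arg\zeta'(t)$, and let $\psi(t)\in[0,\pi]$ be the unsigned angle between $\zeta(t)-\zeta(s)$ and $\zeta'(t)$. Thus $\psi$ is the distance from $\beta-\omega$ to $2\pi\Z$. It is locally Lipschitz, and it tends to $0$ and $\pi$ at the two ends of the interval. Put $\sigma=\sgn\sin(\beta-\omega)$. Since
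$$\omega_t=\frac{|\zeta'(t)|\sin(\beta-\omega)}{|\zeta(t)-\zeta(s)|},$$
we have $\psi'=\sigma(\beta'-\omega_t)=\sigma\beta'-|\omega_t|$ almost everywhere. Integration by parts gives
$$\int|\zeta'||\omega_t|\,dt=-\pi|\zeta'(s)|+\int\Big(\big(\psi-\tfrac\pi2\big)|\zeta'|'+\sigma|\zeta'|\beta'\Big)dt .$$
Now $|\zeta''|^2=(|\zeta'|')^2+(|\zeta'|\beta')^2$ and $|\psi-\frac\pi2|\le\frac\pi2$, so
\begin{equation}\label{subtend}
\int|\zeta'||\omega_t|\,dt\le\sqrt{1+\pi^2/4}\;\kappa .
\end{equation}
Substitute this in \eqref{stokes}, and note that $\sqrt{1+\pi^2/4}/(2\pi)<3/10$.
\end{proof}

\begin{lemma}[Mean square crossing angle]\label{square}
$$\int_K\int_K\frac{D(x,y)^2}{|x-y|^2}\le\frac{12\pi}5\,\kappa\,(\kappa-2\pi).$$
\end{lemma}

\begin{proof}
By the area formula for the Gauss map, the left side is $\int_{S^2}W$. If $\kappa\ge4\pi$, then $\kappa\le2(\kappa-2\pi)$, and Lemma~\ref{angles} gives the result. So assume $\kappa<4\pi$.

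Suppose $v$ is regular and $\kappa(K_v)<4\pi$. By Milnor's formula, some generic height function in the plane has only one maximum on $K_v$. So $K_v$ consists of two strictly monotone arcs. Suppose they cross $k$ times, with angles $\theta_1,\dots,\theta_k$ between their upward tangents. The crossings divide $K_v$ into $k+1$ closed curves. The $j$th crossing is a corner of two of these, with exterior angle $\pi-\theta_j$. Each closed curve has total curvature at least $2\pi$, so
$$2\pi(k+1)\le\kappa(K_v)+2\sum_j(\pi-\theta_j).$$
Hence $W(v)\le\sum\theta_j\le\frac12(\kappa(K_v)-2\pi)$.

Combine this with Lemma~\ref{angles} for the directions in which $\kappa(K_v)\ge4\pi$. Since $\kappa\ge2\pi$, we get for all regular $v$
$$W(v)\le\frac{3\kappa^2}{10}\cdot\frac{\kappa(K_v)-2\pi}{2\pi}\le\frac{3\kappa}5\,(\kappa(K_v)-2\pi).$$
Now integrate, using F\'ary's formula.
\end{proof}

\subsection{Extra maxima}
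The next lemma supplies directions in which a height function has an extra maximum. We regard $e_3$ as vertical.

\begin{lemma}[Separating directions]\label{box}
Let $p,q\in\R^3$ have length at most $1$. Suppose their horizontal parts have length at least $d>0$ and make an angle $\varphi\in(0,\pi]$. Then there is a set $B\subset S^2$, of area $\varphi^2d/18$ and diameter at most $\varphi$, such that every $v\in B$ satisfies
$$v\cdot p>0>v\cdot q,\qquad 0<v\cdot e_3<\varphi d/6 .$$
\end{lemma}

\begin{proof}
The horizontal unit vectors $V$ with $V\cdot p>0>V\cdot q$ form an arc of length $\varphi$. On its middle third $I$, both $V\cdot p$ and $-V\cdot q$ are at least $d\sin(\varphi/3)\ge\varphi d/4$. Let $B$ consist of the vectors $V\cos\psi+e_3\sin\psi$ with $V\in I$ and $0<\psi<\arcsin(\varphi d/6)$. Since $\varphi d\le\pi$, we have $\psi\le\tan\psi<\varphi d/5$. All the assertions follow.
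\end{proof}

\subsection{Convex arcs}
The last two lemmas are needed only for Theorem~\ref{T2}. A \emph{convex arc} is a planar arc that never changes its direction of turning and has total curvature less than $\pi$. The \emph{defect} of a smooth arc is its total curvature minus the angle between its initial and final tangents.

\begin{lemma}[Flattening and curvature]\label{flat}
Let $A$ be a smooth arc with total curvature $\alpha\le1/50$ and defect $\delta$. There are a parametrization $g$ of $A$ with $|g'|\ge1$, and a smooth convex arc $g_*$ with the same parameter interval and the same endpoints, such that
$$|g_*'-g'|\le5\sqrt{\alpha\delta},\qquad\kappa(g_*)\le2\alpha .$$
\end{lemma}

\begin{proof}
Choose coordinates in which the end tangents are $(1,0,0)$ and $(\cos\beta,\sin\beta,0)$, where $\beta=\alpha-\delta$. At a point of $A$, let $\lambda$ and $\nu$ be the longitude and latitude of the unit tangent, and let $a$ be the total curvature of $A$ up to that point. Comparing with the two end tangents gives
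$$\cos a\le\cos\lambda\cos\nu,\qquad\cos(\alpha-a)\le\cos(\beta-\lambda)\cos\nu .$$
Thus $|\lambda|,|\nu|\le a$ and $\lambda\ge a-\delta$. Moreover
$$1-\cos\nu\le\frac{\cos\lambda-\cos a}{\cos\lambda}\le\delta\tan\alpha .$$
Parametrize $A$ by its first coordinate. Then
$$g'=\Big(1,\tan\lambda,\frac{\tan\nu}{\cos\lambda}\Big)=(1,\tan a,0)+(0,E_2,E_3),$$
with $-2\delta\le E_2\le0$ and $|E_3|\le2\sqrt{\alpha\delta}$.

Let $g_*$ start where $g$ does, and define $g_*'$ by replacing $E_2,E_3$ with their mean values. Then $g_*$ ends where $g$ does, and $|g_*'-g'|^2\le4\delta^2+16\alpha\delta\le20\alpha\delta$. The vector $g_*''$ is always a nonnegative multiple of $(0,1,0)$, and $|g_*'|\ge1$. So $g_*$ is convex, with total curvature at most $\int|g_*''|=\tan\alpha$.
\end{proof}

Two convex arcs may cross many times in a projection. Nevertheless they cannot be very entangled.

\begin{lemma}[Convex arcs and crossings]\label{convex}
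Let $P$ be a polygonal knot made of $m$ convex arcs. Suppose some height function is nonconstant on every edge and has $b$ local extrema on $P$. Then $\crn[P]\le b^4(m+b)$.
\end{lemma}

\begin{proof}
Take the height $h$ as vertical coordinate. Cut space by horizontal planes through the extrema and through the endpoints of the convex arcs. Then $P$ occupies at most $m+b$ slabs. In each slab it consists of at most $b$ strands $h\mapsto(w_i(h),h)$, with $w_i(h)\in\R^2$. Each strand is part of a convex arc, so
$$w_i(h)=(\text{an affine function of }h)+f_i(h)\,u_i ,$$
where $u_i\in\R^2$ is a constant vector and $f_i$ is a convex function.

For each pair $i<j$, choose a nonzero linear functional $\Lambda$ on $\R^2$ with $\Lambda(u_j)=0$ and $\Lambda(u_i)\ge0$. Then $\Lambda(w_i-w_j)$ is convex. After at most two more cuts, it is positive, negative, or identically zero on each open piece of the slab. In the last case the nonvanishing vector $w_i-w_j$ stays on one ray. In every case, some linear functional is positive on $w_i-w_j$ throughout the open piece.

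Make these cuts for all pairs, and then bisect every slab. There are now at most $2b^2(m+b)$ slabs. For each pair of strands in a slab, we have a functional $\Lambda_{ij}$ such that $\Lambda_{ij}(w_i-w_j)$ is positive in the interior, positive at one end, and nonnegative at the other.

Let $\bar w_i$ be the affine function that agrees with $w_i$ at the two ends of the slab. Then $\Lambda_{ij}(\bar w_i-\bar w_j)>0$ in the interior. So the strands $(1-\tau)w_i+\tau\bar w_i$ stay disjoint there for $0\le\tau\le1$, while their endpoints stay fixed. This deforms $P$, through embedded polygons, to a polygon whose strands are all straight. After a small horizontal perturbation of the vertices, a generic horizontal projection is a diagram with at most $b^2/2$ crossings in each slab.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Scale $K$ so that $R(K)=1$. Its length is then $L$. Put $\eps=\kappa-2\pi$. As in \cite{BS}, we split the double integral in \eqref{gauss}. For $0<\theta_0\le\pi$, write
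$$4\pi\acn(K)=\Near(\theta_0)+\Far(\theta_0),$$
according as the distance from $x$ to $y$ along $K$ is at most $\theta_0$ or greater than $\theta_0$. We will show that
\begin{equation}\label{NF1}
\Near(\pi)\le4\pi\kappa,\qquad\Far(\pi)\le4\pi\cdot\tfrac23\,L^{1/2}\kappa^{3/4}\eps^{1/2},
\end{equation}
and that for a small universal $\theta_0$,
\begin{equation}\label{NF2}
\Near(\theta_0)\le C\kappa\,\eps^{1/2},\qquad\Far(\theta_0)\le CL^{1/2}\kappa^{3/4}\eps^{1/2}.
\end{equation}
Since $L\ge\kappa\ge2\pi$ and $(2\pi)^{3/4}>3$, we have $\kappa<\frac13L^{1/2}\kappa^{5/4}$. So \eqref{NF1} gives \eqref{main}. Since $\kappa\le L^{1/2}\kappa^{3/4}$, \eqref{NF2} gives \eqref{main2}.

\subsection{Bounding Far}
By the Cauchy--Schwarz inequality, \eqref{chord}, and Lemmas \ref{illum} and~\ref{square},
$$\Far(\pi)^2\le\iint\frac{D^2}{|x-y|^2}\cdot\iint_{|x-y|\ge2}\frac1{|x-y|^2}\le\frac{12\pi}5\kappa\eps\cdot9L\sqrt\kappa .$$
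This is the bound in \eqref{NF1}, because $108\pi/5<(8\pi/3)^2$. For $\Far(\theta_0)$ we must also include the pairs at distance between $\theta_0$ and $\pi$ along $K$. By \eqref{chord}, these add at most $CL/\theta_0$ to the second factor. This gives the bound in \eqref{NF2}.

\subsection{Bounding Near}
Let $x=\gamma(s)$ and $y=\gamma(s+\theta)$, with $0<\theta\le\pi$. Let $\alpha=\alpha(s,\theta)\le\theta$ be the total curvature of the arc from $x$ to $y$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^L\alpha(s,\theta)\,ds=\theta\kappa .
\end{equation}
We have
$$\det(T_x,T_y,y-x)=\int_0^\theta\det\big(T_x,\,T_y-T_x,\,\gamma'(s+u)-T_x\big)\,du,$$
which has absolute value at most $\alpha\theta^2/2$. By \eqref{chord}, the integrand of \eqref{gauss} is at most $\pi^3\alpha/(16\theta)$. Counting both orders of $x,y$ and using \eqref{fubini}, we get $\Near(\pi)\le\pi^4\kappa/8<4\pi\kappa$.

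For the finer estimate, suppose $\theta\le\theta_0\le1$ and $D(x,y)\ne0$. Choose coordinates so that $y-x$ points vertically upward. The horizontal parts of $-T_x$ and $T_y$ have length at most $\alpha$. Let $d$ be the smaller of the two lengths and $\varphi$ the angle between these parts. Then $|D|\le\alpha d\varphi$. We claim that if $\theta_0$ is small enough, then
\begin{equation}\label{localexcess}
\eps\ge\varphi^2d/36 .
\end{equation}

Apply Lemma~\ref{box} with $p=-T_x$ and $q=T_y$. For $v\in B$,
$$v\cdot T_x<0,\qquad v\cdot T_y<0,\qquad0<v\cdot(y-x)<\theta\varphi d/6 .$$
So the height function of $v$ has a local minimum and a local maximum inside the short arc from $x$ to $y$. If $\mu(v)=1$, the height is monotone on the complementary arc, and lies there between $v\cdot x$ and $v\cdot y$. The point $z=\gamma(s+\pi)$ is on that arc, and $|z-x|\ge2$. Therefore $\mu(v)=1$ implies
$$0\le v\cdot\frac{z-x}{|z-x|}\le\frac{\theta\varphi d}{12}.$$
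This condition describes a band along a great circle. Since $B$ has diameter at most $\varphi$, it meets the band in area at most $C\theta\varphi^2d$. For small universal $\theta_0$, this is at most half the area of $B$. So $\mu\ge2$ on at least half of $B$, and likewise on half of $-B$. Formula \eqref{milnor} now gives \eqref{localexcess}.

It follows that $|D|\le6\alpha\sqrt{d\eps}\le6\alpha\sqrt{\theta\eps}$. By \eqref{chord} and \eqref{fubini},
$$\Near(\theta_0)\le2\int_0^{\theta_0}\frac{\pi^2}{4\theta^2}\cdot6\sqrt{\theta\eps}\cdot\theta\kappa\,d\theta\le C\kappa\,\eps^{1/2}.$$
\qed

\section{Proof of Theorem \ref{T2}}

Again take $R(K)=1$, but now put $\eps=\kappa-4\pi$. We use Denne's theorem \cite{Denne,DenneSurvey} that every nontrivial tame knot has an \emph{alternating quadrisecant}. This means four distinct collinear points that occur in the cyclic order $x_1,x_2,x_3,x_4$ along $K$, and in the order $x_1,x_3,x_2,x_4$ along the line. Take this line as the vertical axis. Let $A_i$ be the arc of $K$ from $x_i$ to $x_{i+1}$, with indices modulo $4$.

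The vectors $x_{i+1}-x_i$ point alternately up and down. So any closed curve through $x_1,\dots,x_4$ in order has $\mu(v)\ge2$ for all nonhorizontal $v$, and has total curvature at least $4\pi$. Denne observed that this proves the F\'ary--Milnor theorem. Quadrisecants and counts of maxima were also used in \cite{GRM} to study knots close to a doubly covered circle.

\subsection{The excess cannot be too small}
We first show that each $A_i$ is close to a half-plane bounded by the axis. Let $p,q\in A_i$ be at distance at least $\rho>0$ from the axis, with $p$ before $q$. Let $\varphi\in(0,\pi]$ be the angle between their horizontal parts. After a reflection we may assume that $x_{i+1}$ is above $x_i$.

Apply Lemma~\ref{box} to $\frac2L(p-x_{i+1})$ and $\frac2L(q-x_i)$, with $d=2\rho/L$. For $v\in B$,
$$v\cdot p>v\cdot x_{i+1}>v\cdot x_i>v\cdot q .$$
So the heights alternately rise and fall around the cycle
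$$x_i,\ p,\ q,\ x_{i+1},\ x_{i+2},\ x_{i+3}.$$
Thus $\mu\ge3$ on $B\cup-B$, and \eqref{milnor} gives $\eps\ge\varphi^2\rho/(9L)$. As $\rho\le L/2$,
\begin{equation}\label{page}
(\varphi\rho)^2\le\tfrac92\,\eps L^2 .
\end{equation}

Suppose \eqref{FM} fails, so that the right side of \eqref{page} is less than $1$. Let $H_i$ be a half-plane bounded by the axis and containing a point of $A_i$ farthest from the axis. Rotate each point of $A_i$ about the axis into $H_i$. By \eqref{page}, this gives a closed parametrized curve at uniform distance less than $1$ from $K$.

Perturb this curve slightly, keeping the $x_i$ fixed and the distance less than $1$, so that its cylindrical coordinates $(r,\vartheta,z)$ have the following properties. On each of the four arcs, $r$ and $z$ are piecewise linear, $r>0$ except at the ends, and $\vartheta$ is linear and strictly increasing. The four ranges of $\vartheta$ are disjoint. The result is a knot $K'$, homotopic to $K$ in the open unit tube about $K$.

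We claim that $K'$ is trivial. On the $i$th arc, deform $(r,z)$ linearly to a parametrization of the semicircle with diameter $x_ix_{i+1}$, leaving $\vartheta$ unchanged. This is an isotopy, because $\vartheta$ is injective. Then shrink each range of $\vartheta$ to a point. We now have four semicircles in distinct half-planes. The only pair that can collide under rotation about the axis is the pair on the interleaved diameters $x_1x_2$ and $x_3x_4$. So we can rotate all four into one plane, with this pair on opposite sides of the axis. The result is a simple closed plane curve, which proves the claim.

On the other hand, a knot with winding number $w$ in a solid torus with core $K$ has genus at least $|w|$ times the genus of $K$ \cite{Schubert}. Here $w=1$ and $K$ is nontrivial, so $K'$ is nontrivial. This contradiction proves \eqref{FM}.

\subsection{Cut $K$ into arcs of small defect}
For $\eps\ge1$, inequality \eqref{main3} follows from \eqref{main}. So assume $0<\eps<1$. In particular $\kappa<14$.

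The vector $x_{i+1}-x_i$ is the integral of the unit tangent over $A_i$. By Carath\'eodory's theorem, it is a positive combination of the tangents at no more than four points of $A_i$. Mark these points, at most $16$ in all. Lay the corresponding multiples of the tangents end to end, in their order along $K$, starting at $x_1$. They form a closed polygon through $x_1,\dots,x_4$. Hence the angles between consecutive marked tangents add up to at least $4\pi$.

Adding points does not decrease this sum, by the triangle inequality on $S^2$. Therefore \emph{in any subdivision of $K$ that uses the marked points, the defects of the arcs add up to at most $\eps$.}

Put
$$n=\max\big\{700,\ \lceil14L^{1/2}\eps^{1/4}\rceil\big\}.$$
By \eqref{FM}, $n\le CL^{1/2}\eps^{1/4}$. Cut $K$ at the marked points, at $n$ points equally spaced in length, and at $n$ points equally spaced in total curvature. As long as some arc has defect greater than $\eps/n$, cut off from it an initial arc of defect exactly $\eps/n$. This can happen at most $n$ times. We end with $m\le3n+16$ arcs, whose lengths, total curvatures and defects satisfy
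$$\ell_j\le L/n,\qquad\alpha_j\le14/n\le1/50,\qquad\delta_j\le\eps/n .$$

\subsection{Flatten the arcs}
Replace each arc by the convex arc given by Lemma~\ref{flat}. This moves each $x\in K$ to a point $x+F(x)$, and produces a closed curve $K_*$. With respect to arclength, $F$ has Lipschitz constant at most $\max_j5\alpha_j\le1/10$. Also
$$|F|\le\max_j5\ell_j\sqrt{\alpha_j\delta_j}\le\frac{5\sqrt{14\eps}\,L}{n^2}\le\frac1{10}.$$
By \eqref{chord}, $F$ has Lipschitz constant at most $\pi/20$ with respect to distance in $\R^3$. Extend $F$ to $\R^3$ with the same constant, by Kirszbraun's theorem. Since the constant is less than $1$, the maps $\mathrm{id}+\tau F$, $0\le\tau\le1$, form an ambient isotopy from $K$ to $K_*$.

At each end of the $j$th convex arc, its tangent makes an angle of at most $\arcsin(5\alpha_j)\le6\alpha_j$ with the tangent of $K$. So, including the corners,
$$\kappa(K_*)\le\sum_j(2\alpha_j+12\alpha_j)=14\kappa<61\pi .$$
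Inscribe in $K_*$ a polygon $P$ that has the cut points among its vertices and is fine enough to have the same knot type. Then $P$ is made of $m$ convex arcs, and $\kappa(P)<61\pi$. By \eqref{milnor}, some generic height function has at most $60$ local extrema on $P$. Lemma~\ref{convex} gives
$$\crn[K]\le60^4(3n+76)\le CL^{1/2}\eps^{1/4}.$$
Since $4\pi<\kappa<14$, this is \eqref{main3}. \qed

\section{Writhe and knot energies}

The absolute value of the writhe is at most $\acn(K)$, so both bounds of Theorem~\ref{T1} hold for writhe. The bound of \cite{BS} also holds, up to a constant, for the M\"obius energy, but ours cannot. A long convex plane curve with two parallel sides at distance $2$ has total curvature $2\pi$ and M\"obius energy at least of order $L$. The gain in Theorem~\ref{T1} comes from the factor $D$, which vanishes on parallel strands.

\section{Can the theorems be improved?}

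We now prove Theorem~\ref{T3}. The examples are twisted bundles of strands, like those of \cite{Buck,CKS}, with the rate of twisting adjusted to the curvature available. With two strands they are thin torus knots of the kind used in \cite{GRM}. We identify $\R^3$ with $\C\times\R$.

\subsection{Slowly twisted torus knots}

\begin{lemma}[Thin closed braids]\label{braid}
There is a universal $\eta_0>0$ with the following property. Let $N\ge2$ be an integer and $M\ge1$. Let $w:\R/2\pi N\Z\to\C$ be smooth, with $|w|,|w'|,|w''|\le M$, and suppose that
\begin{equation}\label{sep}
|w(t+2\pi j)-w(t)|\ge1\quad\text{for all $t$ and all integers $j\notin N\Z$.}
\end{equation}
Let $0<\eta\le\eta_0$ and $\rho=M/\eta$. Then $g(t)=\big((\rho+\re w(t))e^{it},\,\im w(t)\big)$ parametrizes a knot $K$ with
$$E_L(K)\le CNM/\eta,\qquad\kappa(K)\le2\pi N(1+C\eta^2).$$
\end{lemma}

\begin{proof}
Write $w/\rho=a+ib$. In the cylindrical frame,
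$$g'/\rho=(a',\,1+a,\,b'),\qquad g''/\rho=(a''-1-a,\,2a',\,b'').$$
Hence $|g'\times g''|/|g'|^2=1-a''+O(\eta^2)$. Since $\int a''=0$, this gives the bound on $\kappa(K)$. For small $\eta_0$, the length is at most $4\pi N\rho$ and the curvature is at most $1$. Also, the tangent turns by less than $\pi/2$ on any parameter interval of length $1$, so such an interval contains no double point and no doubly critical pair.

Now let $t,t'$ be at distance at least $1$ in $\R/2\pi N\Z$. Write $t'=t+2\pi j+\sigma$ with $|\sigma|\le\pi$. Both points are at distance at least $\rho/2$ from the axis, so
$$|g(t')-g(t)|^2\ge|w(t')-w(t)|^2+(\rho\sigma/\pi)^2 .$$
If $|\sigma|\ge1/(2M)$, the second term is at least $1/4$. Otherwise $j\notin N\Z$, and \eqref{sep} shows that the first term is at least $1/4$. Thus $K$ is embedded and $R(K)\ge1/4$.
\end{proof}

Call $N$ \emph{admissible} if $N=2$ or $N$ is the square of a positive even integer. For admissible $N$ we construct a counterclockwise simple closed curve $\Gamma:\R/2\pi N\Z\to\C$ that satisfies \eqref{sep}, with $|\Gamma|\le C\sqrt N$ and $|\Gamma'|,|\Gamma''|\le C$.

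For $N=2$, take $\Gamma(t)=e^{it/2}$. Otherwise take a Hamiltonian cycle in a $\sqrt N\times\sqrt N$ square grid of spacing $2$, centered at the origin. Traverse each edge in time $2\pi$, according to one fixed strictly increasing smooth function whose first two derivatives vanish at the ends. Then $\Gamma$ is a $C^2$ map. For $j\notin N\Z$, the points $\Gamma(t)$ and $\Gamma(t+2\pi j)$ are the same fraction of the way along different edges. They are at least $\sqrt2$ apart if the edges are consecutive, and at least $2$ apart otherwise.

For an integer $n\ge1$, apply Lemma~\ref{braid} to $w(t)=e^{int}\Gamma(t)$, with $M=C\sqrt N\,n^2$. We can deform $\Gamma$ to $e^{it/N}$ through parametrized simple closed curves. The $N$ points $\Gamma(t+2\pi j)$ stay distinct during this deformation, so the closed braid keeps its type. Hence $K$ is an $(N,nN+1)$ torus knot, whose crossing number is $(N-1)(nN+1)$ by \cite{Mur}. For a universal $C_0$, we have
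\begin{equation}\label{family}
\begin{gathered}
E_L(K)\le C_0N^{3/2}n^2/\eta,\qquad\kappa(K)\le2\pi N(1+C_0\eta^2),\\
\crn[K]\ge nN^2/2 .
\end{gathered}
\end{equation}
Decrease $\eta_0$ so that $C_0\eta_0^2\le1$.

Now let $L$ and $\kappa$ be given. Whenever a lower bound in Theorem~\ref{T3} is at most $0$, the round circle satisfies it.

\subsection{The range $\kappa\ge8\pi$}
Put $Y=\min\{\kappa/4\pi,\ (\eta_0L/C_0)^{2/3}\}$. If $Y<2$, then $L$ is bounded, and the circle suffices when $c$ is small. Otherwise choose an admissible $N$ with $Y/4\le N\le Y$, and take
$$\eta=\eta_0,\qquad n=\Big\lfloor\Big(\frac{\eta_0L}{C_0N^{3/2}}\Big)^{1/2}\Big\rfloor\ge1 .$$
By \eqref{family}, $E_L(K)\le L$ and $\kappa(K)\le\kappa$, while
$$\acn(K)\ge\crn[K]\ge cL^{1/2}N^{5/4}\ge c\min\{L^{1/2}\kappa^{5/4},L^{4/3}\}.$$

\subsection{Crossing number for $4\pi<\kappa<8\pi$}
Take
$$N=2,\qquad\eta=\eta_0\Big(\frac{\kappa-4\pi}{4\pi}\Big)^{1/2},\qquad n=\Big\lfloor\Big(\frac{\eta L}{2^{3/2}C_0}\Big)^{1/2}\Big\rfloor,$$
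and use the circle if $n=0$. By \eqref{family}, $E_L(K)\le L$ and $\kappa(K)\le\kappa$, while
$$\crn[K]\ge n\ge cL^{1/2}(\kappa-4\pi)^{1/4}-1 .$$

\subsection{Average crossing number for $2\pi<\kappa<8\pi$}
Join the two segments $\{\pm1\}\times[0,H]$ by caps of a fixed shape, to make a smooth convex plane curve. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $K$ be the image of the convex curve under the twist
$$(\zeta,z)\mapsto(e^{i\phi(z)}\zeta,z),\qquad\phi(z)=2\pi n\,\chi(z/H).$$
Here $n\ge1$ is an integer and $H\ge C_1n^2$, with $C_1$ large enough that $|\phi'|\le1/2$.

The caps are unchanged, and the two sides have curvature at most $|\phi''|+\phi'^2\le Cn^2/H^2$. So $\kappa(K)\le2\pi+Cn^2/H$. Since the curvature is universally bounded, the ends of a doubly critical chord are at distance at least $c$ along $K$. The twist and its inverse are $2$-Lipschitz on the cylinder $|\zeta|\le1$, so such a chord has length at least $c$. Thus $E_L(K)\le CH$.

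Project along $(e^{i\beta},\tau)$ with $|\tau|\le1$. These directions make up more than half of the sphere. As coordinates on the image, use
$$\xi=\im(e^{-i\beta}\zeta),\qquad h=z-\tau\re(e^{-i\beta}\zeta).$$
The two sides become the curves $\xi=\pm\sin(\phi-\beta)$, $h=z\mp\tau\cos(\phi-\beta)$. Both are graphs over $h$. There are at least $2n$ successive values of $\phi$ with $\cos(\phi-\beta)=0$. At these values both sides have $h=z$, and their order in the $\xi$ direction alternates. So the projection has at least $2n-1$ crossings, and $\acn(K)\ge n/2$.

Take $H$ to be a small universal multiple of $L$, and $n=\lfloor c\sqrt{(\kappa-2\pi)L}\rfloor$ with $c$ sufficiently small. Use the circle if $n=0$. Otherwise $H\ge C_1n^2$, $E_L(K)\le L$ and $\kappa(K)\le\kappa$. This completes the proof of Theorem~\ref{T3}. \qed

\subsection{The possible exponents}
With $N=2$ and $n=1$, \eqref{family} gives trefoils of ropelength at most $L$ and total curvature at most $4\pi+C/L^2$, for all large $L$. So the power of $L$ in \eqref{FM} is optimal. We can also give a full answer to the question that closes \cite{BS}, which asks whether the exponents of ropelength and total curvature can be lowered.

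\begin{cor}
Let $a,b\ge0$. There is a constant $C$ such that $\acn(K)\le C\,E_L(K)^a\kappa(K)^b$ for all smooth knots if and only if
$$a\ge\tfrac12\qquad\text{and}\qquad3a+2b\ge4 .$$
The same is true with $\crn[K]$ in place of $\acn(K)$.
\end{cor}

\begin{proof}
For necessity, let $L\to\infty$ in Theorem~\ref{T3}, first with $\kappa=8\pi$ and then with $\kappa=L^{2/3}$. Conversely, the two conditions give $L^a\kappa^b\ge L^{1/2}\kappa^{5/4}$ when $\kappa\le L^{2/3}$, and $L^a\kappa^b\ge L^{4/3}$ when $\kappa\ge L^{2/3}$. Apply \eqref{main} in the first case and the four-thirds law in the second.
\end{proof}

\end{document}
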